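# Moments of all orders for the weight distribution of a random binary linear code

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ count the words of weight $\gamma n$ in a random binary linear code with $\lambda n$ parity checks. Linial and Mosheiff estimated the central moments of $X$ of order $o(n/\log n)$, and Samorodnitsky reached order $cn$ for a small constant $c$. We determine the exponential growth of the moments of all higher orders. We find the exact threshold $\kappa_c n$ at which the Linial–Mosheiff formula stops being true, and below it we evaluate the moments up to a factor $1+o(1)$. The main step is to determine the upper tail of $X$ at speed $n^2$, using a puncturing argument and the polynomial Freiman–Ruzsa theorem.

## 1. Introduction

Logarithms are to base 2, $h$ is the binary entropy function, and $|x|$ is Hamming weight. Fix $0<\gamma<1/2$ and $0<\lambda<h(\gamma)$. Throughout, $n$ is large and implied constants may depend on the fixed parameters. Put
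$$m=\lfloor\lambda n\rfloor,\qquad w=2\lfloor \gamma n/2\rfloor,\qquad \alpha=h(\gamma)-\lambda,\qquad \varepsilon=(\log n)^{-1/2}.$$
Let $H$ be a uniformly random $m\times n$ matrix over $\mathbb F_2$, and let $C=\ker H$. Let $L\subseteq\mathbb F_2^n$ be the set of vectors of weight $w$. We study
$$X=|C\cap L|,\qquad \mu=\mathbb EX=|L|\,2^{-m}=2^{\alpha n+O(\log n)}.$$

### Previous results

Linial and Mosheiff [LM] estimated $\mathbb E(X-\mu)^k$ for all $k=o(n/\log n)$. For $k\ge C_0\log n$, with $C_0$ a large constant, their formula simplifies to
$$\mathbb E(X-\mu)^k=\mu^k\,2^{-(n-m)+O(k)}.\tag{1}$$
They asked which terms dominate the moments of order $\Omega(n)$.

Samorodnitsky [S] proved that the leading exponent in their formula remains correct for $k\le cn$. Here $c=c(\gamma,\lambda)$ is a small unspecified constant, and the proof requires $k<\lambda n$. To my knowledge this is the best previous result on the moments.

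There are also related tail bounds. Doron et al. [D+] show that a random linear code above capacity meets every Hamming ball of the given radius in about the expected number of points, with failure probability $2^{-\Omega(n)}$. Counting independent tuples, as in Bshouty's fixed-bucket bound for linear hashing [B], gives $\mathbb P(X\ge 2^{an})\le 2^{-a(a-\alpha)n^2+o(n^2)}$. Theorem 3 below gives the true exponent.

### New results

Define
$$\varphi(s)=\begin{cases}s,&0\le s\le 2\gamma,\\ s\,h(\gamma/s),&2\gamma\le s\le 1.\end{cases}$$
For $0\le a\le h(\gamma)$, let
$$I(a)=\min\{(s-j)(\lambda-j):\ 0\le s\le1,\ 0\le j\le\lambda,\ \varphi(s)-j\ge a\}.\tag{2}$$
A pair $(s,j)$ satisfying these constraints is *feasible for $a$*. It corresponds to the event that $sn$ given columns of $H$ have rank $jn$. Finally, put
$$\Psi(\kappa)=\max_{\alpha\le a\le h(\gamma)}\Big(a-\frac{I(a)}{\kappa}\Big),\qquad \kappa_c=\inf_{\alpha<a\le h(\gamma)}\frac{I(a)}{a-\alpha}.$$
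Since $I(\alpha)=0$, we have $\Psi(\kappa)=\alpha$ for $0<\kappa\le\kappa_c$ and $\Psi(\kappa)>\alpha$ for $\kappa>\kappa_c$. We show in Section 2 that $\alpha\le\kappa_c\le1-\lambda$.

Below, $C_0=C_0(\gamma,\lambda)$ is a sufficiently large constant. Orders $k<C_0\log n$ are covered by [LM].

**Theorem 1 (all orders).** Uniformly over all integers $k\ge C_0\log n$,
$$\mathbb E(X-\mu)^k=2^{kn\,(\Psi(k/n)+O(\varepsilon))}.$$

**Theorem 2 (asymptotic formula up to the threshold).** Fix $0<\kappa<\kappa_c$. Uniformly for $C_0\log n\le k\le\kappa n$,
$$\mathbb E(X-\mu)^k=(1+o(1))\,\mu^k\sum_{t\ge1}R_t,\qquad R_t=\binom mt_{\!2}\,(2^t-1)^k\,2^{-t(n-1)}.$$
Here $\binom mt_2$ is the number of $t$-dimensional subspaces of $\mathbb F_2^m$.

**Theorem 3 (upper tail).** Uniformly for $\alpha\le a\le h(\gamma)-\varepsilon$,
$$\mathbb P(X\ge2^{an})=2^{-I(a)n^2+O(\varepsilon n^2)}.$$
The upper bound holds for all $\alpha\le a\le h(\gamma)$. Both statements also hold for the list size $X^+=\max_z|\{c\in C:|c+z|\le w\}|$.

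Put $\kappa_0=0$ and $\kappa_t=(1-\lambda)/\log\frac{2^{t+1}-1}{2^t-1}$ for $t\ge1$. This sequence increases to $1-\lambda$.

**Corollary 4.** Fix $\kappa>0$.

1. If $\kappa<\kappa_c$, then (1) holds for $C_0\log n\le k\le\kappa n$. If $\kappa>\kappa_c$, then (1) fails by a factor $2^{\Omega(kn)}$ for all $k\ge\kappa n$.
2. If $\kappa<\min(\kappa_1,\kappa_c)$, then $\mathbb E(X-\mu)^k=(2+o(1))\,\mu^k2^{-(n-m)}$ for $C_0\log n\le k\le\kappa n$.
3. If $k/n\to\kappa$ and $\kappa_{t-1}<\kappa<\min(\kappa_t,\kappa_c)$, then $\mathbb E(X-\mu)^k=(1+o(1))\mu^kR_t$.

When $\lambda\le\log\frac1{1-\gamma}$, the answer has a closed form. In this case $\kappa_c=1-\lambda$ and
$$\kappa\Psi(\kappa)=\begin{cases}\kappa\alpha,&\kappa\le1-\lambda,\\ \kappa\alpha+\frac14(\kappa-1+\lambda)^2,&1-\lambda\le\kappa\le1+\lambda,\\ \kappa h(\gamma)-\lambda,&\kappa\ge1+\lambda.\end{cases}\tag{3}$$
In general the threshold can lie well below the rate $1-\lambda$. For $\gamma=0.1$ and $\lambda=0.46$, the pair $(s,j)=(0.2,0.15)$ gives $\kappa_c<0.38$, whereas $1-\lambda=0.54$.

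## 2. The rate function

Put $\beta=\log\frac1{1-\gamma}$. For $s\ge2\gamma$ we have $\varphi'(s)=-\log(1-\gamma/s)$. Hence $\beta\le\varphi'\le1$ on $[0,1]$, $\varphi(s)\le s$, and $\varphi(1)=h(\gamma)$. Standard binomial estimates give
$$\sum_{i\le w}\binom Si\le2^{n\varphi(S/n)}\quad(0\le S\le n),\qquad \binom Sw\ge2^{n\varphi(S/n)-O(\log n)}\quad(2\gamma n\le S\le n).\tag{4}$$

**Lemma 5.**

1. $I$ is nondecreasing and Lipschitz, and it vanishes on $[0,\alpha]$.
2. We have $\alpha\le\kappa_c\le1-\lambda$, and $\kappa_c$ is continuous in $\lambda\in(0,h(\gamma))$.
3. If $\lambda\le\beta$, then (3) holds.

*Proof.* (1) Monotonicity is clear, and $(1,\lambda)$ is feasible for $\alpha$. Increasing $s$ or decreasing $j$ increases $\varphi(s)-j$ at rate at least $\beta$, until the value $h(\gamma)$ is reached at $(1,0)$. So for $a<a'$, a pair feasible for $a$ lies within distance $(a'-a)/\beta$ of a pair feasible for $a'$. The objective in (2) is Lipschitz, so $I$ is too.

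(2) The number $1/\kappa_c$ is the supremum of
$$\frac{\varphi(s)-j-\alpha}{(s-j)(\lambda-j)}$$
over pairs with $\varphi(s)-j>\alpha$. Write $t=\lambda-j$ and $h(\gamma)-\varphi(s)=xt$. Then
$$\frac1{\kappa_c}=\max_{0\le x\le1,\ 0\le t\le\lambda}\ \frac{1-x}{\varphi^{-1}(h(\gamma)-xt)-\lambda+t}.$$
The denominator is continuous, and it is at least $\alpha$ because $\varphi^{-1}(y)\ge y$. This gives continuity in $\lambda$ and the bound $\kappa_c\ge\alpha$. Taking $x=t=0$ gives $\kappa_c\le1-\lambda$.

(3) The number $\kappa\Psi(\kappa)$ is the maximum of $\kappa(\varphi(s)-j)-(s-j)(\lambda-j)$ over pairs feasible for $\alpha$. Put $t=\lambda-j$ and $u=1-s$. Since $\varphi(s)\le h(\gamma)-\beta u$, feasibility implies $0\le u\le t/\beta$, and the objective is at most
$$\kappa\alpha+\kappa(t-\beta u)-t(1-\lambda+t-u).$$
Equality holds at $u=0$. This expression is affine in $u$. At $u=t/\beta$ it is at most $\kappa\alpha$, because $t(1/\beta-1)\le1-\lambda$. Therefore
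$$\kappa\Psi(\kappa)=\kappa\alpha+\max_{0\le t\le\lambda}t(\kappa-1+\lambda-t),$$
which is (3). ∎

## 3. Many large Fourier coefficients force concentration

We use two published theorems. In both, $A$ and $B$ are nonempty subsets of $\mathbb F_2^d$, $Q\ge2$, and the implied constants are absolute.

* **Balog–Szemerédi–Gowers** [TV, §2.5]. Suppose $|B|\le Q|A|$, and $a+a'\in B$ for at least $|A|^2/Q$ pairs $(a,a')\in A^2$. Then some $A'\subseteq A$ satisfies $|A'|\ge Q^{-O(1)}|A|$ and $|A'+A'|\le Q^{O(1)}|A'|$.
* **Polynomial Freiman–Ruzsa** [GGMT, Theorem 1.2]. If $|A+A|\le Q|A|$, then $A$ is covered by at most $2Q^{12}$ cosets of a subspace of size at most $|A|$.

The next lemma is a variant of the approximate duality lemma of Ben-Sasson, Lovett and Ron-Zewi [BLR], and the proof follows their iteration of spectra. For a probability distribution $f$ on an $\mathbb F_2$-space $U$ and a functional $\xi\in U^*$, write $\hat f(\xi)=\sum_xf(x)(-1)^{\xi(x)}$.

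**Lemma 6.** Let $\dim U\le n$, and let $\Gamma=\{\xi:|\hat f(\xi)|\ge1/n\}$. There is a subspace $W\le U$ with
$$f(W)\ge2^{-O(\varepsilon^2n)},\qquad \operatorname{codim}W\ge\log|\Gamma|-O(\varepsilon^2n).$$

*Proof.* Put $\tau_i=2(2n)^{-2^i}$, so that $\tau_0=1/n$ and $\tau_{i+1}=\tau_i^2/2$. The sets $\Gamma_i=\{\xi:|\hat f(\xi)|\ge\tau_i\}$ increase with $i$ and have sizes between $1$ and $2^n$. Let $\ell=\lfloor\frac12\log n\rfloor$. Some $0\le i<\ell$ satisfies $|\Gamma_{i+1}|\le2^{n/\ell}|\Gamma_i|$. Put $Q=\max(2^{n/\ell},1/\tau_{i+1})$. Then $\log Q=O(\varepsilon^2n)$.

Let $c_\xi$ be the sign of $\hat f(\xi)$. By Cauchy–Schwarz,
$$\tau_i^2\le\Big(\mathbb E_{x\sim f}\,\mathbb E_{\xi\in\Gamma_i}c_\xi(-1)^{\xi(x)}\Big)^2\le\mathbb E_{\xi,\xi'\in\Gamma_i}|\hat f(\xi+\xi')|.$$
So at least a fraction $\tau_{i+1}$ of these pairs have their sum in $\Gamma_{i+1}$. The two theorems give a subspace $V\le U^*$ with $|V|\le|\Gamma_i|$, and a coset $\xi_0+V$ containing at least $Q^{-O(1)}|\Gamma_i|$ elements of $\Gamma_i$. In particular, $\dim V\ge\log|\Gamma|-O(\log Q)$. Also,
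$$Q^{-O(1)}\le\mathbb E_{\xi\in\xi_0+V}\hat f(\xi)^2=\sum_{x+y\in V^\perp}f(x)f(y)(-1)^{\xi_0(x+y)}\le\max_xf(x+V^\perp).$$
Let $W$ be the span of a coset attaining the maximum. Its codimension is at least $\dim V-1$. ∎

## 4. The upper tail: proof of Theorem 3

For the upper bound, we delete the coordinates of a subcode one at a time. After each deletion we pass to a subspace on which the low-weight words are well spread. A deleted coordinate either behaves like a fair bit as far as the count of low-weight words is concerned, or belongs to a set of only $2^{O(\varepsilon n)}$ linear functionals. A subcode with too many low-weight words needs many coordinates of the second kind, so there are few such subcodes.

### 4.1 Weights and puncturing

For integers $x,g\ge0$, define
$$\psi_0(x)=n^{-\max(x-w,0)},\qquad\psi_{g+1}(x)=\tfrac12\big(\psi_g(x)+\psi_g(x+1)\big).$$
Thus $\psi_g(|u|)$ is the average value of $\psi_0$ after $g$ fair bits are appended to $u$. By induction,
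$$\psi_g(x)/n\le\psi_g(x+1)\le\psi_g(x).\tag{5}$$
For $J\subseteq[n]$ and $A\subseteq\mathbb F_2^J$, put $Z_g(A)=\sum_{u\in A}\psi_g(|u|)$. If $S=|J|+g\le n$, then (4) and the inequality $\binom S{w+i}\le n^i\binom Sw$ give
$$Z_g(\mathbb F_2^J)=2^{-g}\sum_{v\in\mathbb F_2^S}\psi_0(|v|)\le(n+1)\,2^{n\varphi(S/n)-g}.\tag{6}$$

For a subspace $U\le\mathbb F_2^J$, put $\Phi_g(U)=2^{-\varepsilon\dim U}Z_g(U)$. Call $U$ *$g$-stable* if $\Phi_g(W)\le\Phi_g(U)$ for every $W\le U$. A subspace that maximizes $\Phi_g$ among the subspaces of a given space is $g$-stable.

Suppose $U\ne\mathbb F_2^J$, and choose a coordinate whose unit vector is not in $U$. Deleting this coordinate is an isomorphism $u\mapsto u'$ from $U$ onto a code $U'$. The deleted entry of $u$ equals $\xi(u')$ for a linear functional $\xi$ on $U'$. Given the coordinate, $U$ is determined by $U'$ and $\xi$.

For $v\in U'$ put $\Delta(v)=\frac12(\psi_g(|v|)-\psi_g(|v|+1))$. Then $0\le\Delta(v)\le\psi_{g+1}(|v|)$, and
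$$Z_g(U)=Z_{g+1}(U')+\sum_{v\in U'}\Delta(v)(-1)^{\xi(v)}.\tag{7}$$
Define
$$\Gamma(U',g)=\Big\{\chi\in(U')^*:\ \sum_{v\in U'}\Delta(v)(-1)^{\chi(v)}>\frac1nZ_{g+1}(U')\Big\}.$$
This set depends only on $U'$ and $g$.

**Lemma 7.**

1. We have $Z_g(U)\le Z_g(U')$. If $\xi\notin\Gamma(U',g)$, then also $Z_g(U)\le(1+1/n)Z_{g+1}(U')$.
2. If $U$ is $g$-stable, then every proper subspace $W'$ of $U'$ satisfies $Z_g(U'\setminus W')\ge(1-2^{-\varepsilon})Z_g(U)$.
3. If $U$ is $g$-stable, then $|\Gamma(U',g)|\le2^{O(\varepsilon n)}$.

*Proof.* Part 1 follows from (5) and (7).

For $W'\le U'$, let $W\le U$ be its preimage. By (5), $Z_g(U'\setminus W')\ge Z_g(U)-Z_g(W)$. Part 2 now follows from stability.

For part 3, assume that $\Gamma(U',g)$ is nonempty, and put $D=\sum_{v\in U'}\Delta(v)$. Then
$$Z_{g+1}(U')\ge D>\frac{Z_{g+1}(U')}n\ge\frac{Z_g(U)}{2n}.$$
The probability distribution $f=\Delta/D$ therefore has $\hat f\ge1/n$ on $\Gamma(U',g)$. By (5), $\Delta(u')\le n\psi_g(|u|)$. So stability gives, for every $W'\le U'$,
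$$f(W')\le2n^2\,\frac{Z_g(W)}{Z_g(U)}\le2n^2\,2^{-\varepsilon\operatorname{codim}W'}.$$
The subspace supplied by Lemma 6 has mass at least $2^{-O(\varepsilon^2n)}$, so its codimension is $O(\varepsilon n)$. The second inequality of Lemma 6 now gives $\log|\Gamma(U',g)|=O(\varepsilon n)$. ∎

### 4.2 Counting witnesses

Call $U\le\mathbb F_2^n$ an *$a$-witness* if it is $0$-stable and $\Phi_0(U)\ge2^{(a-\varepsilon)n}$. Every subspace with at least $2^{an}$ words of weight at most $w$ contains an $a$-witness: take a subspace maximizing $\Phi_0$.

**Proposition 8.** Uniformly for $\alpha+2\varepsilon\le a\le h(\gamma)$,
$$\sum_{a\text{-witnesses }U}2^{-m\dim U}\le2^{-I(a)n^2+O(\varepsilon n^2)}.$$

*Proof.* **Step 1: a chain for each witness.** Start with a witness $U_0$, and put $J_0=[n]$ and $g_0=0$. Suppose that $U_i\le\mathbb F_2^{J_i}$ is $g_i$-stable. If $U_i=\mathbb F_2^{J_i}$, stop. Otherwise delete a coordinate as in Section 4.1, obtaining a coordinate set $J_{i+1}$, a code $U_i'$ and a functional $\xi_i$. Put
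$$g_{i+1}=\begin{cases}g_i,&\xi_i\in\Gamma(U_i',g_i),\\ g_i+1,&\text{otherwise.}\end{cases}$$
Let $U_{i+1}$ maximize $\Phi_{g_{i+1}}$ among the subspaces of $U_i'$. Fix one such chain for each witness.

The process stops after $N\le n$ steps, and $|J_i|+g_i\le n$ throughout. By Lemma 7(1), $\Phi_{g_{i+1}}(U_{i+1})\ge\Phi_{g_i}(U_i)/(1+1/n)$. Hence
$$Z_{g_i}(U_i)\ge\tfrac13\,2^{(a-\varepsilon)n}\qquad(0\le i\le N).\tag{8}$$

Write $d_i=\dim U_i$, $r=d_N=|J_N|$ and $g=g_N$. By (6) and (8),
$$\varphi\Big(\frac{r+g}n\Big)-\frac gn\ge a-2\varepsilon.$$
Since $a-2\varepsilon\ge\alpha$, this forces $g/n\le\lambda$. So $((r+g)/n,\,g/n)$ is feasible for $a-2\varepsilon$. Lemma 5(1) gives
$$r(m-g)\ge I(a)n^2-O(\varepsilon n^2).\tag{9}$$

**Step 2: reversing one step.** The *type* of a chain is the sequence $(J_i,g_i,d_i)_{0\le i\le N}$. There are $2^{O(n\log n)}$ types. Fix one; it determines $U_N$. Given $U_{i+1}$, we bound the number of possibilities for $U_i$ in chains of this type.

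First we count the possible $U_i'$ through their spanning tuples, a device familiar from [KKS]. Put $\delta=d_i-d_{i+1}$. Give each tuple $(v_1,\dots,v_\delta)$ of vectors in $\mathbb F_2^{J_{i+1}}$ the mass $\prod_l\psi_{g_i}(|v_l|)$. By (6), the total mass is at most
$$\big((n+1)2^{h(\gamma)n-g_i}\big)^\delta.$$
For a possible $U_i'$, choose $v_1,\dots,v_\delta\in U_i'$ successively, each outside the span of $U_{i+1}$ and the earlier choices. By Lemma 7(2) and (8), these tuples have total mass at least
$$\big(\tfrac13(1-2^{-\varepsilon})2^{(a-\varepsilon)n}\big)^\delta.$$
Each such tuple spans $U_i'$ together with $U_{i+1}$, so different spaces $U_i'$ give disjoint sets of tuples. Since $h(\gamma)-a+\varepsilon\le\lambda-\varepsilon$, there are at most $2^{\delta(m-g_i)}$ possibilities for $U_i'$.

Next fix a possible $U_i'$ and count the functionals $\xi_i$. If $g_{i+1}=g_i+1$, there are at most $2^{d_i}$. If $g_{i+1}=g_i$, then $\xi_i\in\Gamma(U_i',g_i)$, so there are at most $2^{O(\varepsilon n)}$ by Lemma 7(3).

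Thus the logarithm of the number of possibilities for $U_i$ is at most
$$(d_i-d_{i+1})(m-g_i)+d_i(g_{i+1}-g_i)+O(\varepsilon n).$$
This equals
$$d_i(m-g_i)-d_{i+1}(m-g_{i+1})+(d_i-d_{i+1})(g_{i+1}-g_i)+O(\varepsilon n).$$

**Step 3: summation.** When we sum over $i$, the first two terms telescope and the third contributes at most $n$. So the number of witnesses of the given type is at most
$$2^{md_0-r(m-g)+O(\varepsilon n^2)}.$$
Multiply by $2^{-md_0}$, apply (9), and sum over the types. ∎

### 4.3 Completing the proof

**Upper bound.** If $a<\alpha+2\varepsilon$, then $I(a)=O(\varepsilon)$ and there is nothing to prove. Otherwise, suppose that $X^+\ge2^{an}$. For some $z$, the space $C+\langle z\rangle$ contains an $a$-witness $U$, and $H|_U$ has rank at most one. For fixed $U$, the map $H|_U$ is uniformly random, so it has rank at most one with probability at most $2^{2n-m\dim U}$. Proposition 8 and a union bound prove the upper bound for $X^+$. It also holds for $X$, since $X\le X^+$.

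**Lower bound.** We show that there is a constant $c$ such that, for all $\alpha\le a\le h(\gamma)$,
$$\mathbb P(X\ge n^{-c}2^{an})\ge2^{-I(a)n^2-O(n)}.\tag{10}$$
Applying this with $a+\varepsilon$ in place of $a$, and using Lemma 5(1), then finishes the proof.

Let $(s,j)$ attain $I(a)$. We may assume $s\ge2\gamma$. Indeed, if $s<2\gamma$, add $2\gamma-s$ to both $s$ and $j$. This preserves $\varphi(s)-j$ and does not increase the objective. The constraint $j\le\lambda$ still holds, because it follows from $\varphi(s)-j\ge\alpha$.

Put $S=\lceil sn\rceil$ and $T=\lfloor jn\rfloor$, so that $T\le m$ and $T<S$. The first $S$ columns of $H$ have rank exactly $T$ with probability
$$2^{-mS}\binom mT_{\!2}\prod_{i=0}^{T-1}(2^S-2^i)\ge\tfrac14\,2^{-(S-T)(m-T)}\ge2^{-I(a)n^2-O(n)}.$$
Condition on this event. The kernel of these columns is then a uniformly random $(S-T)$-dimensional subspace of $\mathbb F_2^S$. Let $Y\le X$ count its words of weight $w$. By (4),
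$$\mathbb EY=\binom Sw\frac{2^{S-T}-1}{2^S-1}\ge2^{an-O(\log n)}.$$
Since $Y\le2^n$ and $\mathbb EY\ge2$, we have $\mathbb P(Y\ge\mathbb EY/2)\ge2^{-n}$. This proves (10) and Theorem 3. ∎

We record one consequence. Since $X\le2^{h(\gamma)n}$,
$$X^k\le2^{\alpha nk}+\sum_{i=0}^m2^{(\alpha n+i+1)k}\,\mathbf 1[X\ge2^{\alpha n+i}].$$
Theorem 3 therefore gives, for every $k\ge1$,
$$\mathbb EX^k\le2^{kn\Psi(k/n)+O(k+\varepsilon n^2)}.\tag{11}$$

## 5. Proof of Theorem 2

### 5.1 An expansion with nonnegative terms

Let $A$ be a $k\times n$ matrix whose rows are independent uniform elements of $L$. For $K\le\mathbb F_2^k$, put
$$q(K)=\mathbb P(y^{\mathsf T}A=0\text{ for all }y\in K).$$
We say that $K$ has *full support* if no coordinate vanishes identically on $K$. Put
$$\sigma_t=\prod_{i=0}^{t-1}(2^m-2^i)=\binom mt_{\!2}\,|\mathrm{GL}_t(\mathbb F_2)|.$$
This is the number of $m\times k$ matrices with a given row space of dimension $t$.

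For every $x$ we have
$$\mathbf 1[Hx=0]-2^{-m}=2^{-m}\sum_{z\in\mathbb F_2^m\setminus\{0\}}(-1)^{z^{\mathsf T}Hx}.$$
Sum over $x\in L$, take the $k$th power, and average over $H$. The result is $\mu^k\sum_B\mathbb P(BA=0)$, where $B$ ranges over the $m\times k$ matrices with no zero column. Grouping these by row space gives, for every $k\ge1$,
$$\mu^{-k}\,\mathbb E(X-\mu)^k=\sum_{K\text{ of full support}}\sigma_{\dim K}\,q(K).\tag{12}$$
This is an exact counterpart of the expansions over robust subspaces in [LM] and over coloop-free tuples in [S].

Suppose that $K=K_0\oplus K_1$, where $K_0$ projects bijectively onto $\mathbb F_2^D$ for some $D\subseteq[k]$, and $K_1$ vanishes on $D$. The equations from $K_1$ involve only the rows of $A$ outside $D$. Given those rows, the equations from $K_0$ determine the rows in $D$. Hence
$$q(K)\le|L|^{-\dim K_0}\,q(K_1).\tag{13}$$
In particular, $q(K)\le|L|^{-\dim K}$ for every $K$.

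### 5.2 Spaces of large minimum distance

Put $\rho(y)=\mathbb E_{x\in L}(-1)^{x\cdot y}$. Since $w$ is even, $\rho(y+\mathbf 1)=\rho(y)$, where $\mathbf 1$ is the all-ones vector.

**Lemma 9.** There is $\theta=\theta(\gamma)\in(0,1)$ such that $|\rho(y)|\le\theta^{\min(|y|,\,n-|y|)}$ for all $y$.

*Proof.* We may assume $l=|y|\le n/2$. Pair each coordinate in the support of $y$ with a different coordinate outside it. Swapping the entries of $x$ in the first pair where they differ is a sign-reversing involution. So $|\rho(y)|$ is at most the probability that $x$ is constant on every pair.

Expose $\min(l,\lfloor w/4\rfloor)\ge\gamma l/4$ pairs in turn. Before each exposure, at least $w/2$ ones and $n/4$ zeros remain. The next pair is therefore nonconstant with conditional probability at least $w/(4n)\ge\gamma/5$. Take $\theta=(1-\gamma/5)^{\gamma/4}$. ∎

Fix constants $\eta\in(0,1/4]$ and $\zeta\in(0,1/8]$ with
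$$h(\eta)+\eta\le\alpha/3,\qquad2^\zeta\le\theta^{-\eta/4}.$$
Take $C_0$ large enough that $\theta^{\eta k/4}\le n^{-2}$ whenever $k\ge C_0\log n$. Call $K\le\mathbb F_2^k$ *good* if all its nonzero vectors have weight greater than $\eta k$.

**Lemma 10.** Uniformly for $C_0\log n\le k\le n$ and good $K$ of dimension $t\le\zeta k$,
$$q(K)=(1+o(1))\,2^{-t(n-1)}.$$

*Proof.* By orthogonality of characters,
$$2^{tn}q(K)=\sum_Y\prod_{i=1}^k\rho(Y_i),$$
where $Y$ ranges over the $k\times n$ matrices with columns in $K$, and $Y_i$ is the $i$th row. Each of the $2^t$ matrices whose columns are all equal contributes exactly $1$. By Lemma 9,
$$\sum_Y\prod_i|\rho(Y_i)|\le\sum_Y\prod_i\big(\theta^{|Y_i|}+\theta^{n-|Y_i|}\big)=\sum_{b\in\mathbb F_2^k}\Big(\sum_{y\in K}\theta^{|y+b|}\Big)^n.$$
It suffices to bound the last expression by $(1+o(1))2^t$.

Suppose a lightest vector of the coset $b+K$ has weight $l$. Every other vector of the coset has weight at least $\eta k/2$. So the inner sum is at most $\theta^l+2^t\theta^{\eta k/2}\le\theta^l+n^{-2}$. The whole expression is therefore at most
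$$2^t\sum_{l=0}^k\binom kl(\theta^l+n^{-2})^n.$$
In this sum the term $l=0$ is $1+o(1)$. Choose a constant $l_0$ with $\theta^{l_0}\le1/5$. The terms with $1\le l<l_0$ total at most $n^{O(1)}(\theta+n^{-2})^n=o(1)$. The remaining terms total at most $2^k4^{-n}=o(1)$. ∎

### 5.3 Summing the expansion

Let $C_0\log n\le k\le\kappa n$, where $\kappa<\kappa_c\le1-\lambda$. Since $\binom mt_2\le2^{mt}$,
$$R_1\ge2^{-n},\qquad R_t\le2^{t(m+k-n+1)}\le2^{-\Omega(tn)}.\tag{14}$$
Thus errors of size $o(2^{-n})$ in (12) are negligible, and so is $\sum_{t>\zeta k}R_t$. We split (12) into three parts.

**(a) Good spaces of dimension $1\le t\le\zeta k$.** Choose a $t\times k$ matrix with independent uniform nonzero columns. Each nontrivial combination of its rows has independent entries, each equal to $1$ with probability at least $1/2$. By Hoeffding's inequality, the probability that some such combination has weight at most $k/4$ is at most $2^te^{-k/8}\le(2/e)^{k/8}=o(1)$.

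So the number of good $t$-dimensional spaces of full support is
$$(1+o(1))\frac{(2^t-1)^k}{|\mathrm{GL}_t(\mathbb F_2)|}.$$
By Lemma 10 they contribute $(1+o(1))R_t$ to (12), uniformly in $t$. This is the main term.

**(b) The other spaces of dimension at most $\zeta k$.** Let $K$ be such a space, of full support. Let $K_0$ be the span of its vectors of weight at most $\eta k$, and put $u=\dim K_0\ge1$. Choose $D$ so that $K_0$ projects bijectively onto $\mathbb F_2^D$, and let $K_1=\{y\in K:y|_D=0\}$. Then $K=K_0\oplus K_1$, and $K_1$ is good. Put $v=\dim K_1$. By (13) and Lemma 10,
$$\sigma_{u+v}\,q(K)\le2\mu^{-u}\sigma_v\,2^{-v(n-1)}.$$

There are at most $2^{uh(\eta)k}$ choices for $K_0$, and its support has size at most $u\eta k$. A generator matrix of $K_1$ has no zero column outside this support. So for $v\ge1$, the number of choices for $K_1$ is at most
$$2^{u\eta k}\frac{(2^v-1)^k}{|\mathrm{GL}_v(\mathbb F_2)|}.$$
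The choice of $\eta$ gives $2^{(h(\eta)+\eta)k}/\mu\le2^{-\alpha n/2}$. The total contribution with $v\ge1$ is therefore at most
$$2\sum_{u\ge1}2^{-\alpha nu/2}\sum_{v\ge1}R_v=o\Big(\sum_{v\ge1}R_v\Big).$$
If $v=0$, full support forces $u\ge1/\eta\ge3/\alpha$. These spaces contribute at most $2\sum_{u\ge3/\alpha}2^{-\alpha nu/2}=o(2^{-n})$.

**(c) Spaces of dimension greater than $\zeta k$.** First suppose $k\le\alpha n/2$. There are at most $2^{tk}$ spaces of dimension $t$. By (13), the contribution is at most $\sum_{t>\zeta k}(2^k/\mu)^t=o(2^{-n})$.

Now suppose $k>\alpha n/2$, and put $\nu=k-\operatorname{rank}A$. The contribution is at most the expected number of $m\times k$ matrices $B$ with $BA=0$ and $\operatorname{rank}B>\zeta k$. This is at most $\mathbb E\big[2^{m\nu}\mathbf 1[\nu>\zeta k]\big]$.

By Lemma 5(2), there is a fixed $\lambda'\in(\lambda,h(\gamma))$ whose threshold still exceeds $\kappa$. Let $m',X',\mu'$ be the corresponding quantities. The rows of a fixed $A$ all lie in the corresponding code with probability $2^{-m'\operatorname{rank}A}$. Applying (11) with $\lambda'$ therefore gives
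$$\mathbb E\,2^{m'\nu}=\frac{\mathbb E(X')^k}{(\mu')^k}\le2^{O(\varepsilon n^2)}.$$
Consequently,
$$\mathbb E\big[2^{m\nu}\mathbf 1[\nu>\zeta k]\big]\le2^{-(m'-m)\zeta k+O(\varepsilon n^2)}=2^{-\Omega(n^2)}.$$

Parts (a), (b) and (c) prove Theorem 2. ∎

## 6. Proofs of Theorem 1 and Corollary 4

*Proof of Theorem 1.* If $k\le\kappa_cn/2$, then $\Psi(k/n)=\alpha$. Theorem 2 and (14) give $\mathbb E(X-\mu)^k=\mu^k2^{O(n)}$. This suffices because $k\ge C_0\log n$.

Assume now that $k\ge\kappa_cn/2$, so that $n^2=O(kn)$. Write $\Psi=\Psi(k/n)$. The upper bound follows from (11), since
$$\mathbb E|X-\mu|^k\le\mathbb EX^k+\mu^k\le2\,\mathbb EX^k.$$

For the lower bound, Lemma 9 gives
$$q(\langle\mathbf 1\rangle)=2^{-n}\sum_{y\in\mathbb F_2^n}\rho(y)^k\ge2^{-n}\Big(2-2\big((1+\theta^k)^n-1\big)\Big)\ge2^{-n}.$$
All terms of (12) are nonnegative, so $\mathbb E(X-\mu)^k\ge2^{-n}\mu^k$. This suffices if $\Psi\le\alpha+\varepsilon$.

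Otherwise, let $a$ attain the maximum defining $\Psi$. Then $a\ge\Psi>\alpha+\varepsilon$, so $X-\mu\ge X/2$ on the event in (10). Off that event, $(X-\mu)^k\ge-\mu^k$. Hence
$$\mathbb E(X-\mu)^k\ge2^{kn\Psi-O(k\log n)}-\mu^k\ge2^{kn\Psi-O(k\log n)}.$$
This proves Theorem 1 for both even and odd $k$. ∎

*Proof of Corollary 4.* For $1\le t<m$,
$$\frac{R_{t+1}}{R_t}=\frac{2^{m-t}-1}{2^{t+1}-1}\;2^{-(n-1)}\Big(\frac{2^{t+1}-1}{2^t-1}\Big)^k.$$
This ratio decreases with $t$. For fixed $t$ it is $\Theta\big(2^{(1-\lambda)(k/\kappa_t-n)}\big)$. Together with Theorem 2 and the identity $R_1=(2^m-1)2^{1-n}$, this proves parts 2 and 3.

For part 1, first let $\kappa<\kappa_c$ and $k\le\kappa n$. If $k\le\kappa_1n/2$, then (1) follows from part 2. Otherwise $n=O(k)$, and (1) follows from Theorem 2 and (14). Finally, if $k\ge\kappa n$ with $\kappa>\kappa_c$, then $\Psi(k/n)\ge\Psi(\kappa)>\alpha$. Theorem 1 then gives $\mathbb E(X-\mu)^k\ge\mu^k2^{\Omega(kn)}$. ∎

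## References

[B] N. H. Bshouty, *A note on second-order expected maximum-load bounds for binary linear hashing*, arXiv:2605.18335.

[BLR] E. Ben-Sasson, S. Lovett and N. Ron-Zewi, *An additive combinatorics approach relating rank to communication complexity*, J. ACM 61 (2014); arXiv:1111.5884.

[D+] D. Doron, T. Leonov, J. Mosheiff, H. Navas, N. Resch and J. Ribeiro, *Discrepancy for random linear codes*, arXiv:2606.24471.

[GGMT] W. T. Gowers, B. Green, F. Manners and T. Tao, *On a conjecture of Marton*, Ann. of Math. 201 (2025); arXiv:2311.05762.

[KKS] J. Kahn, J. Komlós and E. Szemerédi, *On the probability that a random ±1-matrix is singular*, J. Amer. Math. Soc. 8 (1995), 223–240.

[LM] N. Linial and J. Mosheiff, *On the weight distribution of random binary linear codes*, Random Structures & Algorithms 56 (2020), 5–36; arXiv:1806.08392.

[S] A. Samorodnitsky, *Weight distribution of random linear codes and Krawtchouk polynomials*, Random Structures & Algorithms 65 (2024), 261–274; arXiv:2205.02051.

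[TV] T. Tao and V. Vu, *Additive Combinatorics*, Cambridge University Press, 2006.
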